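\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Hom}{Hom}
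\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}

\title[$V$-filtrations and toric quotient singularities]{$V$-filtrations, multiplier ideals, and a characterization of toric quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\QQ$-Gorenstein differentially extensible summands of complex polynomial rings on which the $V$-filtration computes multiplier ideals. They are exactly those that are locally quotients of toric varieties by finite groups acting freely in codimension one. At every other singular point, the Bernstein--Sato polynomial of every ideal cosupported at the point has a root larger than the negative of the log canonical threshold. The proof rests on a structure theorem in positive characteristic: a $\QQ$-Gorenstein Cartier extensible summand of a smooth algebra is formally a tame finite quotient of a toric ring.
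\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a smooth complex variety, differential operators see the basic invariants of birational geometry. The largest root of the Bernstein--Sato polynomial of an ideal is the negative of its log canonical threshold, and the $V$-filtration along the ideal recovers its multiplier ideals \cite{Kol,BS,BMS}. It is natural to ask which singular varieties, with their own rings of differential operators, share these properties.

Bernstein--Sato polynomials exist on direct summands $A$ of a polynomial ring $R$ \cite{AHN}. The inclusion is called \emph{differentially extensible} if every differential operator on $A$ is the restriction of one on $R$ \cite{BJN}. For such summands, \`Alvarez Montaner, Hern\'andez, Jeffries, N\'u\~nez-Betancourt, Teixeira, and Witt \cite{AHJ} constructed the $V$-filtration along an ideal $I$. They proved that $b^A_{I,g}=b^R_{IR,g}$ for $g\in A$, and that
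\begin{equation}\label{eq:V}
\bigcup_{\alpha>\lambda}V^\alpha A
=\{g\in A:\text{all roots of }b^A_{I,g}\text{ are}<-\lambda\}
=\cJ_R((IR)^\lambda)\cap A .
\end{equation}
They identified this ideal with $\cJ_A(I^\lambda)$ for klt $A$ when, modulo large primes, the inclusion splits and is \emph{Cartier extensible}, meaning that all $p^{-e}$-linear maps on $A$ extend to $R$. This covers toric rings and finite quotient singularities. They asked whether the identification always holds \cite[\S5]{AHJ}.

We answer this question completely for $\QQ$-Gorenstein rings, the classical setting for multiplier ideals. The two known families, combined, account for all cases.

\begin{definition}
A normal complex variety $X$ is \emph{toral} at $x$ if $\widehat\cO_{X,x}$ is isomorphic to a completed local ring of $Z/\Pi$, where $Z$ is a normal affine toric variety and $\Pi$ is a finite group of automorphisms of $Z$ acting freely in codimension one.
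\end{definition}

\begin{theoremx}\label{thm:A}
Let $A$ be a finitely generated $\QQ$-Gorenstein $\CC$-algebra of positive dimension that is a differentially extensible direct summand of a polynomial ring $R$. For a maximal ideal $\m$ of $A$, the following are equivalent.
\begin{enumerate}
\item $\Spec A$ is toral at $\m$.
\item For all nonzero ideals $I$ and all $\lambda\geq0$, the ideal \eqref{eq:V} agrees with $\cJ_A(I^\lambda)$ after localization at $\m$.
\item For some $\m$-primary ideal $I$, the largest root of $b^A_I$ is $-\lct_A(I)$.
\item For a dense set of reductions to positive characteristic, the inclusion $A\subseteq R$ remains pure at $\m$.
\end{enumerate}
\end{theoremx}

The main implication is $(3)\Rightarrow(1)$. It says that the single equality $\lct_R(\m R)=\lct_A(\m)$ produces a torus action on a finite cover, although no group appears in the hypotheses. Condition (4) shows that splitting modulo primes, which entered \cite{AHJ} as a tool, is forced by the conclusion. The group comes from a theorem in positive characteristic, valid for every prime.

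\begin{theoremx}\label{thm:B}
Let $k$ be an algebraically closed field of characteristic $p>0$. Let $A$ be a finitely generated $\QQ$-Gorenstein $k$-algebra that is a Cartier extensible direct summand of a smooth $k$-domain. Then the completion of $A$ at any maximal ideal has a Galois cover, \'etale in codimension one and of degree prime to $p$, that is the completion of a normal toric ring.
\end{theoremx}

Section~\ref{sec:pure} turns Cartier extensibility into a splitting of the relative Frobenius. In Section~\ref{sec:charp} we show that the vector bundles trivialized by a pure extension are governed by a linearly reductive group. In characteristic $p$ such a group is diagonalizable up to finite index, and Theorem~\ref{thm:B} follows. Section~\ref{sec:modp} proves $(3)\Rightarrow(1)$. Passing from an equality of thresholds to a Frobenius splitting is normally an ordinarity problem. We avoid it by combining the Bernstein--Sato equation with the action of extended operators on local cohomology. Section~\ref{sec:mult} completes the proof of Theorem~\ref{thm:A}. Our arguments use the $\QQ$-Gorenstein hypothesis, and we make no claim without it.

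There are several related results. Hochster, Jeffries, Pandey, and Singh \cite{HJPS} determined which classical invariant rings are pure in their natural embeddings in characteristic $p$. Vial \cite{Via} deduces linear reductivity from purity for finite torsors. Gurjar's conjecture, that normal finite images of smooth varieties have quotient singularities, was recently proved \cite{FC,FM}; our extensions are in general not finite. Condition (4) is close in spirit to the conjectures on Frobenius liftings in \cite{AWZ}. Among the methods, our semisimplicity argument follows Jannsen \cite{Jan}, the use of Cox rings is modeled on Achinger's characterization of toric varieties \cite{Ach}, and reading the functional equation modulo $p$ is an idea of Musta\c t\u a, Takagi, and Watanabe \cite{MTW}.

\section{Pure ideals and Cartier extensibility}\label{sec:pure}

\subsection{The pure ideal}

Let $A$ be an excellent normal domain and $\m$ a maximal ideal. Let $E$ be the injective hull of $A/\m$, with socle generator $\eta$, and let $\widehat A$ be the completion at $\m$.

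\begin{definition}
The \emph{pure ideal} $\p(R)$ of an $A$-algebra $R$ is the annihilator in $R$ of $1\otimes\eta\in R\otimes_AE$.
\end{definition}

By Matlis duality, $r\notin\p(R)$ if and only if $\varphi(r)=1$ for some $A$-linear map $\varphi\colon R\to\widehat A$. Thus $\p(R)$ is proper if and only if $A\to R$ is pure at $\m$. It contains $\m R$, and its formation commutes with flat extensions of $R$.

\begin{lemma}\label{lem:pure}
Let $R\supseteq A$ be a regular domain and $\q$ a minimal prime of $\p=\p(R)$.
\begin{enumerate}
\item A height one prime contained in $\q$ contracts to a prime of height at most one.
\item If $O$ is a discrete valuation ring of $\Frac A$ dominating $A_\m$, then the subring $RO$ of $\Frac R$ has a prime lying over $\q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace $R$ by $R_\q$, and let $g$ be a prime element whose contraction has height at least two. Then $R/gR$ is killed by an $\widehat A$-regular sequence of length two, so $\operatorname{Ext}^1_A(R/gR,\widehat A)=0$. Hence $g$ acts surjectively on $\Hom_A(R,\widehat A)$. A map sending $1$ to $1$ can therefore be written as $\varphi_j(g^j\,\cdot)$ for every $j$. So no power of $g$ lies in $\p$, a contradiction.

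(2) The ring $RO$ is $R\otimes_AO$ modulo torsion. Every $\varphi\colon R\to\widehat A$ thus induces an $O$-linear map $RO\to\widehat O$, which sends $\p RO$ into $\m\widehat O$. It follows that $\p RO\cap R=\p$. So $R/\p\to RO/\p RO$ is injective, and minimal primes of its source are contracted.
\end{proof}

\subsection{Relative Frobenius splittings}

\begin{setup}\label{setup:p}
Let $k$ be algebraically closed of characteristic $p$. Let $(A,\m)\subseteq(B,\n)$ be a local inclusion of normal local $k$-algebras with residue field $k$, both complete or both essentially of finite type, with $B$ regular. Put $d=\dim A$ and $n=\dim B$. Write $\pi$ for the map of spectra, $U$ for the regular locus of $\Spec A$, and $W=\pi^{-1}(U)$. Assume that the complement of $W$ has codimension at least two. Set
\[
S_e=\Gamma\big(W,\pi^*\cO_U^{1/p^e}\big),\qquad S=S_1 .
\]
\end{setup}

The ring $S$ is the reflexive hull of $B\otimes_AA^{1/p}$ over $B$. It is finite over $B$, and it is local because its $p$-th powers lie in $B$. There is a natural local homomorphism $\iota\colon S\to B^{1/p}$.

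\begin{definition}
The inclusion $A\subseteq B$ is \emph{relatively $F$-split} if $\iota$ has an $S$-linear retraction.
\end{definition}

This property passes to completions.

\begin{lemma}\label{lem:cartier}
In Setup~\ref{setup:p}, suppose that $A$ is $\QQ$-Gorenstein and strongly $F$-regular, and that $A\subseteq B$ is Cartier extensible. Then $A\subseteq B$ is relatively $F$-split.
\end{lemma}

\begin{proof}
For $q=p^e$, the $A^{1/q}$-module $\Hom_A(A^{1/q},A)$ is reflexive of rank one and class $(1-q)K_A$. Only finitely many classes occur. Represent them by ideals, and choose $c\neq0$ in their intersection. For each $q$ we obtain an $A^{1/q}$-linear map $\theta\colon\Hom_A(A^{1/q},A)\to A^{1/q}$ and an element $\psi$ with $\theta(\psi)=c^{1/q}$.

For large $q$, some $A^{1/p}$-linear map $\beta\colon A^{1/q}\to A^{1/p}$ sends $c^{1/q}$ to $1$. Let $\widetilde\psi$ extend $\psi$, and consider
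\[
B^{1/q}\xrightarrow{\,b\mapsto\widetilde\psi(b\,\cdot)\,}\Hom_B(B^{1/q},B)\longrightarrow\Hom_B(S_e,B)\xrightarrow{\pi^*\theta}S_e\xrightarrow{\pi^*\beta}S,
\]
where the second arrow is restriction. The composite is $S$-linear and sends $1$ to $1$. Restrict it to $B^{1/p}$.
\end{proof}

\section{Direct summands in positive characteristic}\label{sec:charp}

\begin{setup}\label{setup:complete}
In addition to Setup~\ref{setup:p}, assume that $A$ and $B$ are complete, and that $A\subseteq B$ is pure and relatively $F$-split. Fix an $A$-linear splitting $\varphi\colon B\to A$.
\end{setup}

\subsection{Bundles trivialized by a pure extension}

Let $\cT$ be the category of vector bundles $M$ on $U$ for which $\pi^*M$ is trivial, or equivalently, for which $\Gamma(W,\pi^*M)$ is free over $B$. It is closed under sums, summands, tensor products, duals, symmetric powers, and Frobenius pullback. It contains all line bundles, since $B$ is factorial. For $M\in\cT$, put $M(0)=\Gamma(W,\pi^*M)\otimes_Bk$. The basic observation is:
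\begin{equation}\label{eq:split}
\text{a section of $M\in\cT$ that is nonzero in $M(0)$ is a split injection $\cO_U\to M$.}
\end{equation}
Indeed, some $B$-linear map $\Gamma(W,\pi^*M)\to B$ sends the section to $1$. Restrict this map to $\Gamma(U,M)$ and compose with $\varphi$.

\begin{proposition}\label{prop:bundles}
In Setup~\ref{setup:complete}, if $U$ is simply connected, then every object of $\cT$ is a direct sum of line bundles.
\end{proposition}

\begin{proof}
Let $\overline\cT$ have the same objects as $\cT$, with morphisms the images of the maps $\Hom(M,N)\to\Hom_k(M(0),N(0))$. If $f\colon M\to N$ is nonzero in $\overline\cT$, then \eqref{eq:split}, applied to $M^\vee\otimes N$, gives $f'\colon N\to M$ with $\operatorname{tr}(f'f)=1$. Nilpotent matrices have trace zero, so the endomorphism algebras in $\overline\cT$ are semisimple. Their idempotents lift to $\cT$, since $\operatorname{End}(M)$ is finite over the complete ring $A$. Hence $\overline\cT$ is a semisimple abelian category \cite[Lemma~2]{Jan}. It is a rigid symmetric tensor category with fiber functor $M\mapsto M(0)$. By Tannaka duality \cite{DM}, the subcategory generated by a given $M$ is the category of representations of a linearly reductive group scheme $G\subseteq\GL(M(0))$.

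Let $N$ correspond to the regular representation of $G/G^0$. The maps
\[
N^{\otimes p}\longrightarrow\operatorname{Sym}^pN\longleftarrow F^*N
\]
identify $(F^*N)(0)$ with the subrepresentation of $\operatorname{Sym}^pN(0)$ spanned by $p$-th powers. Since $N(0)$ is a permutation representation, $F^*N\cong N$ in $\overline\cT$. A lift of this isomorphism becomes an isomorphism on $W$, by Nakayama's lemma. Purity makes $W\to U$ surjective, so $F^*N\cong N$ on $U$. Such a bundle comes from an \'etale $\mathbb F_p$-local system \cite{LS}, and so is trivial. Thus $G$ is connected.

By Nagata's theorem \cite[IV, \S3, 3.6]{DG}, a connected linearly reductive group scheme over $k$ is diagonalizable. So $M(0)$ is a sum of characters. Lifting idempotents decomposes $M$ into line bundles.
\end{proof}

\subsection{The Cox ring}

\begin{theorem}\label{thm:local}
Assume Setup~\ref{setup:complete}.
\begin{enumerate}
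\item The ring $A$ has a Galois cover, \'etale in codimension one and of degree prime to $p$, that is the completion of a normal toric ring.
\item If $\p(B)$ is $\n$-primary, then $B=k[[x_1,\dots,x_n]]$ and $A=B^G$, for a smooth subgroup $G\subseteq\GL_n$ whose identity component is a torus of dimension $n-d$. Moreover, $W\to U$ is a regular morphism.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: passage to the universal cover.}
The ring $A$ is strongly $F$-regular, being a summand of $B$. Hence $\Pi=\pi_1^{\mathrm{\acute et}}(U)$ is finite of order prime to $p$ \cite{CST}. Let $A'$ be the corresponding normal cover. By purity of the branch locus $W$ is simply connected, so $A'$ embeds in $B$. The ring $S$ is the same for $A$ and $A'$, because Frobenius commutes with \'etale base change.

The trace generates $\Hom_A(A',A)$ over $A'$, so $A$-linear maps $B\to A$ are exactly the traces of $A'$-linear maps $B\to A'$. The trace sends $1$ to a unit and the maximal ideal into $\m$. Hence $\p(B)$ is also unchanged. Until Step 5, we replace $A$ by $A'$.

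\emph{Step 2: Frobenius is flat on the Cox ring.}
Let $L$ be a line bundle on $U$. The relative splitting makes $\pi^*F_*L$ a summand of $F_*\pi^*L\cong F_*\cO_W$, which is trivial. So $F_*L\in\cT$. By Proposition~\ref{prop:bundles} and induction, every $F^e_*L$ is a sum of line bundles.

Choose a group $\Lambda$ of Weil divisors mapping onto $\Cl(A)$, and put $C=\bigoplus_{D\in\Lambda}A(D)$. We do not yet know that $C$ is Noetherian. Its homogeneous nonunits span an ideal $\MM$, and every nonzero homogeneous element of $C/\MM$ is invertible. For $q=p^e$, the projection formula gives
\[
F^e_*C=\bigoplus_{\delta\in\Lambda/q\Lambda}\ \bigoplus_{D\in\Lambda}\Gamma\big(U,F^e_*\cO_U(\delta)\otimes\cO_U(D)\big),
\]
where $\delta$ runs over coset representatives. Therefore $F^e_*C$ is free over $C$ on a homogeneous basis.

\emph{Step 3: proof of (1).}
Choose homogeneous elements $x_i$ lifting a basis of $\MM/\MM^2$ over $C/\MM$. Trivializing $\pi^*\cO_U(D)$ embeds $A(D)$ in $B$. By \eqref{eq:split}, homogeneous elements of $\MM$ land in $\n$, so those of $\MM^N$ land in $\n^N$. By Chevalley's lemma, the $\MM$-adic filtration induces the $\m$-adic topology on each $A(D)$. Submodules of $A(D)$ are closed, so the $x_i$ generate $\MM$.

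We now use the argument of Kunz and Lech \cite{Kun}. Call a family $(z_i)$ independent if all coefficients of every relation $\sum a_iz_i=0$ lie in the ideal $(z)$. If $(z_i)$ is independent and $z_1=z'z''$, then $(z',z_2,\dots)$ is independent and generates $(z):z''$. The family $(x_i)$ is independent, hence so is $(x_i^q)$ by flatness. Consequently, for every finite set $J$ of indices,
\begin{equation}\label{eq:kunz}
\prod_{i\in J}x_i^{q-1}\notin\MM^{[q]} .
\end{equation}
For $q=p$, this product is part of a homogeneous basis of $F_*C$. It therefore defines a split injection $\cO_U\to F_*L$ for some line bundle $L$. Pulling back and using the relative splitting gives
\begin{equation}\label{eq:fedder}
\prod_{i\in J}x_i^{p-1}\notin\n^{[p]}\quad\text{in }B .
\end{equation}
Since $\n^{n(p-1)+1}\subseteq\n^{[p]}$, we get $|J|\leq n$. So the family is finite, say $x_1,\dots,x_m$, with divisors of zeros $D_1,\dots,D_m$.

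Multiplying by $\prod x_i^{q-1-\alpha_i}$, for large $q$, sends every monomial of degree at least $|\alpha|$ other than $x^\alpha$ into $\MM^{[q]}$. Thus \eqref{eq:kunz} gives $\gr_\MM C=(C/\MM)[x_1,\dots,x_m]$. In particular, the $D_i$ generate $\Cl(A)$. Let $P\subseteq\ZZ^m$ be the lattice of those $\alpha$ for which $\sum\alpha_iD_i$ is principal, and choose equations for these divisors multiplicatively in $\alpha$. The resulting map $k[[P\cap\NN^m]]\to A$ is an isomorphism on associated graded rings, and hence is an isomorphism. This proves (1).

\emph{Step 4: identification of $B$.}
Suppose that $\p=\p(B)$ is $\n$-primary. If $\varphi'\colon B\to A$ sends $b$ to $1$, then so does the $A^{1/p}$-linear composite
\[
B^{1/p}\longrightarrow S\xrightarrow{\varphi'\otimes1}A^{1/p}.
\]
So $b\notin\p$ implies $b^p\notin\p$, and therefore $\p=\n$. In particular, every $A^{1/p}$-linear map $S\to A^{1/p}$ sends nonunits to nonunits, since it extends to $B^{1/p}$.

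We claim that $\Cl(A)$ is torsion-free. Torsion of order prime to $p$ would give an \'etale cover of $U$. A nontrivial line bundle $L$ with $L^{p}\cong\cO_U$ embeds in $F_*F^*L=\cO_U^{1/p}$, and its sections are nonunits there. A generator $t\in S$ of $\pi^*L$ is a unit, because $t^p$ is one. Rescale it so that $1-t$ is a nonunit. Then $(\varphi\otimes1)(1-t)\in1+\Gamma(U,L)$ is a unit, a contradiction.

We may thus take $\Lambda\cong\Cl(A)$, free of finite rank, with dual torus $T$. The $\MM$-adic completion of $C$ is $\widehat C=k[[x_1,\dots,x_m]]$, and $A=\widehat C^{\,T}$. Over $U$, the scheme $\Spec C$ is a $T$-torsor, and $\dim T=m-d$. Trivializing a basis of $\Lambda$ on $W$ gives an $A$-algebra map $\widehat C\to B$.

Let $\mathfrak r$ be a minimal prime of $(x_1,\dots,x_m)B$. If its height were less than $m$, then $(x_1\cdots x_m)^{p-1}$ would lie in $\mathfrak r^{[p]}B_{\mathfrak r}\cap B=\mathfrak r^{[p]}$, contrary to \eqref{eq:fedder}. So the $x_i$ form a regular sequence, and $B_{\mathfrak r}$ is faithfully flat over $\widehat C$. It is then pure over $A$, so $\p\subseteq\mathfrak r$. Hence $m=n$. By \eqref{eq:fedder} and Fedder's criterion, the Artinian ring $B/(x)B$ is $F$-pure, hence reduced. Thus $B=\widehat C$. In particular, $W\to U$ is regular.

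\emph{Step 5: return to the original ring.}
Every element of $\Pi$ lifts to an automorphism of $C$ permuting the graded pieces, since $\Lambda$ is free. These lifts form an extension of $\Pi$ by
\[
\Hom(\Lambda,A'^\times)=T(k)\times\Hom(\Lambda,1+\m_{A'}).
\]
The second factor is uniquely divisible by $|\Pi|$, so its higher cohomology vanishes. The lifts therefore contain an extension $G$ of $\Pi$ by $T$. This group is linearly reductive, so its action on $B$ is linear in suitable coordinates, and $B^G=A'^{\,\Pi}=A$. Since $A'$ is \'etale over $U$, the last assertion also persists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R$ be the smooth algebra, fix $\m$, and let $\q$ be a minimal prime of $\p(R)$. By Lemma~\ref{lem:pure}(1), a general maximal ideal $\n\supseteq\q$ lies on no divisor mapping into the singular locus of $A$. So $A_\m\subseteq R_\n$ is pure and satisfies Setup~\ref{setup:p}. Apply Lemma~\ref{lem:cartier}, complete, and apply Theorem~\ref{thm:local}(1).
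\end{proof}

\section{Bernstein--Sato polynomials and reduction modulo $p$}\label{sec:modp}

\subsection{Preparations in characteristic zero}

\begin{setup}\label{setup:zero}
Let $A\subseteq R$ and $\m$ be as in Theorem~\ref{thm:A}, with $d=\dim A$. The ring $A$ is klt \cite{Sch}, hence Cohen--Macaulay. Let $I$ be an $\m$-primary ideal such that
\[
\lct_R(IR)\geq c:=\lct_A(I).
\]
Let $r$ be the Cartier index of $K_A$ at $\m$, and let $\q$ be a minimal prime of $\p(R)$.
\end{setup}

We may invert an element of $A\smallsetminus\m$, and replace $R$ by a connected affine \'etale neighborhood of $\q$. This preserves extensibility, the inequality, and the minimality of $\q$. We use it to arrange three things.

First, the index one cover $\bigoplus_{i=0}^{r-1}\omega^{(i)}$ of $A$ embeds in $R$. This is possible by Lemma~\ref{lem:pure}(1) and purity of the branch locus. We regard the canonical module $\omega$ as a submodule of $R$. The map $R\otimes_A\omega\to R$ is an isomorphism over the regular locus of $A$, so
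\[
E=H^d_\m(\omega),\qquad R\otimes_AE=H^d_\m(R).
\]

Second, choose an $\m$-primary ideal $\fa=(x_1,\dots,x_d)$, and $u\in\omega$ generating the socle of $\omega/\fa\omega$. Write $x=x_1\cdots x_d$, so that $\eta=[u/x]$. After replacing the $x_i$ by high powers and localizing $R$, we have
\begin{equation}\label{eq:colon}
\p(R)=(\fa R:u),\qquad\sqrt{\p(R)}=\q .
\end{equation}

Third, $R$ is smooth of relative dimension $n$ over a smooth subalgebra $Q$ that maps isomorphically onto $R/\q$, and $\q=(y_1,\dots,y_n)$. To see this, take \'etale coordinates $(y,z)$ in which $V(\q)$ is $y=0$. Form the fiber product of $\Spec R$ and $V(\q)$ over the $z$-space, and localize around the diagonal.

Extensibility enters this section only through the next lemma.

\begin{lemma}\label{lem:simple}
For every $z\in\omega$ and $t\geq1$, some differential operator on $R$ sends $[u/x]$ to $[z/x^t]$ in $H^d_\m(R)$.
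\end{lemma}

\begin{proof}
Operators on $A$ extend uniquely to the index one cover and preserve its grading. So $D_A$ acts on $\omega$ and on $E$. An extension to $R$ induces the same action on $\omega$, because the cover is generically \'etale. It therefore suffices to show that $E$ is simple over $D_A$, or equivalently over $\widehat D=\widehat A\otimes_AD_A=D_{\widehat A}$.

The $\CC$-linear dual of $E$ is $\widehat A$. Transposition gives an anti-homomorphism $\delta\mapsto\delta^*$ of $\widehat D$ that fixes $\widehat A$; compare \cite{QG}. For a derivation $\partial$ we have $\partial^*+\partial\in\widehat A$, so $\partial^{**}=\partial$. Every operator has a nonzero $\widehat A$-multiple in the algebra generated by $\widehat A$ and derivations. Hence $*$ is an involution, and the annihilator in $\widehat A$ of a submodule of $E$ is $\widehat D$-stable.

Finally, $\widehat A$ is a summand of a power series ring, and so is $\widehat D$-simple \cite{Smi}. Indeed, an operator on the power series ring sends a given nonzero element to $1$, and we compose it with the splitting.
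\end{proof}

We choose a model of our data over a finitely generated $\ZZ$-subalgebra of $\CC$. A \emph{general reduction} is the fiber over a closed point of a sufficiently small dense open subset, of characteristic $p\equiv1\pmod r$. Such points are dense. We keep the same letters for the reductions.

\begin{lemma}\label{lem:kollar}
There is a divisorial valuation $v$ centered at $\m$ such that, in a general reduction, some splitting $\psi_0\colon A^{1/p}\to A$ satisfies $v(\psi_0(a))\geq v(a)$ for all $a\in A^{1/p}$.
\end{lemma}

\begin{proof}
Let $v$ be given by a Koll\'ar component \cite[Lemma~1]{Xu}, and let $\fa_j=\{a:v(a)\geq j\}$. The algebra $\mathcal R=\bigoplus_{j\in\ZZ}\fa_jt^{-j}$ is finitely generated, and $\mathcal R/t\mathcal R=\gr_vA$ is klt \cite[\S2]{LX}. Since $t$ is prime and $\mathcal R_t=A[t^{\pm1}]$, the ring $\mathcal R$ is $\QQ$-Gorenstein. By inversion of adjunction, $(\mathcal R,\operatorname{div}t)$ is plt.

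By \cite{Tak}, a general reduction of $\mathcal R$ has a Frobenius splitting compatible with $(t)$. Its homogeneous component of degree zero is again such a splitting, and restricts to a splitting $\psi_0$ of $A$. If $v(a)>pj$, then $at^{-pj}\in t\mathcal R$, so $v(\psi_0(a^{1/p}))>j$. This is the required inequality.
\end{proof}

\subsection{From thresholds to Frobenius splittings}

\begin{lemma}\label{lem:nu}
There is an integer $j$ such that $I^{\lfloor cp\rfloor-j}\not\subseteq\q^{[p]}$ in a general reduction.
\end{lemma}

\begin{proof}
Fix an integer $\ell>c$ and a general $f\in I^\ell$, so that $\lct_R(f)\geq c/\ell$. Let $m$ be a common denominator of $c/\ell$ and the roots of $b^R_f$. In a general reduction, let $\nu$ be the largest integer with $f^\nu\notin\q^{[p]}$. Operators of order less than $p$ preserve $\q^{[p]}$, so the functional equation gives $b_f^R(\nu)\equiv0\pmod p$, as in \cite{MTW}. Thus $\nu=ap/m-\alpha$ for an integer $a$ and a root $-\alpha$.

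By \cite{HY}, the $F$-pure threshold of $f$ at $\q$ exceeds $c/\ell-1/(2m)$ in a general reduction. It is at most $(\nu+1)/p$. For large $p$ this forces $a/m\geq c/\ell$. Hence $f^\nu\in I^{\ell\nu}$ with $\ell\nu\geq cp-\ell\alpha$, and there are only finitely many $\alpha$.
\end{proof}

In a reduction, let $I_1$ be the ideal of those $a\in A$ for which $A_\m\to A_\m^{1/p}$, $1\mapsto a^{1/p}$, does not split. Since $p\equiv1\pmod r$, we have $F^*E=H^d_\m(\omega)$, and $1\otimes\eta$ corresponds to $[u^p/x^p]$. Hence
\[
I_1=\{a\in A:au^p\in\fa^{[p]}\omega\}.
\]
The next proposition removes the error $j$ from Lemma~\ref{lem:nu}.

\begin{proposition}\label{prop:key}
In a general reduction, $A\cap\q^{[p]}\subseteq I_1$.
\end{proposition}

\begin{proof}
Before reducing, choose $t$ with $x_i^t\in I^{j+1}$ for all $i$. For each of finitely many generators $z$ of $\omega$, Lemma~\ref{lem:simple} gives an identity
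\[
\theta\Big(\frac ux\Big)-\frac z{x^t}=\sum_i\frac{b_ix_i^N}{x^N}\quad\text{in }R_x,
\]
with $\theta\in D_R$ and $b_i\in R$. Reduce modulo a prime larger than $t$, $N$, and the order of $\theta$. Then $\theta$ is $R^p$-linear, and multiplication by $x^p$ yields
\begin{equation}\label{eq:theta}
\theta(x^{p-1}u)\equiv x^{p-t}z\pmod{\fa^{[p]}R}.
\end{equation}

We have $I^\mu\subseteq I_1$ whenever $\mu>c(p-1)$. Indeed, for $a\in I^\mu\smallsetminus I_1$, the pair $(A_\m,\frac1{p-1}\operatorname{div}a)$ would be $F$-pure, hence log canonical \cite{HW}. The reduction of a divisor computing $c$ rules this out. Choose $h\in I^{\lfloor cp\rfloor-j}\smallsetminus\q^{[p]}$. Then $x_i^thu^p\in\fa^{[p]}\omega$ for all $i$. Since $\omega$ is Cohen--Macaulay,
\begin{equation}\label{eq:h}
hu^p\in x^{p-t}\omega+\fa^{[p]}\omega .
\end{equation}

Suppose that $g\in A\cap\q^{[p]}$ is not in $I_1$. The socle of $\omega/\fa^{[p]}\omega$ is spanned by $x^{p-1}u$. After replacing $g$ by a multiple, we may assume that
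\begin{equation}\label{eq:g}
gu^p\equiv x^{p-1}u\pmod{\fa^{[p]}\omega}.
\end{equation}
Then $x^{p-1}u$ lies in $\mathfrak b=(\q u+\fa R)^{[p]}$. This ideal is stable under $R^p$-linear operators. So \eqref{eq:theta} gives $x^{p-t}\omega\subseteq\mathfrak b$, and \eqref{eq:h} gives $hu^p\in\mathfrak b$. By flatness of Frobenius and \eqref{eq:colon},
\[
h\in\big((\q u+\fa R):u\big)^{[p]}=\q^{[p]},
\]
a contradiction.
\end{proof}

We now slice transversally to $V(\q)$. Let $K$ be an algebraic closure of $\Frac Q$, and let $L$ be the analogous field for a general reduction. For $\kappa\in\{K,L\}$, let $A_\kappa$ be the local ring of $A\otimes\kappa$ at $\m$, and let $B_\kappa$ be the local ring of $R\otimes_Q\kappa$ at $\n=(y)$. The map $R_\q\to B_\kappa$ is faithfully flat, and $\q B_\kappa=\n$. In particular, $\p(B_K)$ is $\n$-primary. Finitely many data over $K$ are defined over a finite extension of $\Frac Q$, and so can be specialized to $L$.

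\begin{proposition}\label{prop:slice}
In a general reduction, $A_L\to B_L$ is pure, satisfies Setup~\ref{setup:p}, and is relatively $F$-split. Its pure ideal is $\n$-primary.
\end{proposition}

\begin{proof}
A general reduction of $A$ is $F$-split, so some $g\in A$ satisfies \eqref{eq:g}. By Proposition~\ref{prop:key}, $g\notin\n^{[p]}$. For $q=p^e$, put $g_e=g^{(q-1)/(p-1)}$. Iteration gives
\[
g_e\notin\n^{[q]},\qquad g_eu^q\equiv x^{q-1}u\pmod{\fa^{[q]}B_L}.
\]
Since $(\fa^{[q]}B_L:u^q)=(\fa B_L:u)^{[q]}\subseteq\n^{[q]}$, we get $x^{q-1}u\notin\fa^{[q]}B_L$ for all $q$. So $[u/x]\neq0$, and the map is pure. Its pure ideal contains the $\n$-primary ideal $(\fa B_L:u)$. The codimension condition in Setup~\ref{setup:p} specializes from $K$, where it holds by Lemma~\ref{lem:pure}(1).

It remains to construct the relative splitting. Take $v$ and $\psi_0$ from Lemma~\ref{lem:kollar}, and extend scalars. Apply Lemma~\ref{lem:pure}(2) to $A_K\subseteq B_K$ and the valuation ring $O$ of $v$. Blowing up the resulting prime of $B_KO$ and normalizing gives a divisorial valuation $w$ centered at $\n$. After rescaling, $w$ restricts to $v$.

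Choose $f_1,\dots,f_d\in A$ with algebraically independent initial forms for $v$. The differentials of these forms are linearly independent in the fraction field of $\gr_wB_K$, and this persists over $L$. There the initial forms are thus $p$-independent. Consequently, the monomials $f^{\alpha/p}$ with $0\leq\alpha_i<p$ form a basis of $(\Frac A_L)^{1/p}$ over $\Frac A_L$, and for $b_\alpha\in\Frac B_L$,
\begin{equation}\label{eq:orth}
w\Big(\sum_\alpha b_\alpha f^{\alpha/p}\Big)=\min_\alpha w(b_\alpha f^{\alpha/p})\leq w\Big(\sum_\alpha b_\alpha\psi_0(f^{\alpha/p})\Big).
\end{equation}

Since $r$ divides $p-1$, the module $\Hom(A_\m^{1/p},A_\m)$ has a free generator $\Phi$ over $A_\m^{1/p}$. Write $\psi_0=\Phi(g_0^{1/p}\,\cdot)$. Then $g_0\notin I_1A_\m$, so $g_0\notin\n^{[p]}$ by Proposition~\ref{prop:key}. Choose a $B_L$-linear map $\psi\colon B_L^{1/p}\to B_L$ with $\psi(g_0^{1/p})=1$.

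The module $\Hom_{B_L}(S,B_L)$ is free over $S$ on $\pi^*\Phi$. Thus restricting $\psi(b\,\cdot)$ to $S$ defines an $S$-linear map $\rho\colon B_L^{1/p}\to S$. Put $\sigma=\rho(1)$. Then
\[
(\pi^*\psi_0)(\sigma)=(\pi^*\Phi)(\sigma g_0^{1/p})=\psi(g_0^{1/p})=1 .
\]
By \eqref{eq:orth}, $w(\iota(\sigma))\leq0$. Since $w$ is centered at $\n$, the element $\sigma$ is a unit. So $\sigma^{-1}\rho$ is a retraction of $\iota$.
\end{proof}

\subsection{Lifting the group}

\begin{theorem}\label{thm:lift}
In Setup~\ref{setup:zero}, $\Spec A$ is toral at $\m$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:slice} and Theorem~\ref{thm:local}(2), in a general reduction $\widehat A_L=L[[y]]^{G_L}$, where $G_L$ acts linearly in some coordinates and $G_L^0$ is a torus of dimension $n-d$. The fields $L$ define a dense set of points in the model of $\Spec Q$. So a constructible condition holds over $K$ if and only if it holds over $L$ for general reductions.

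Let $\gr A_\kappa\subseteq\kappa[y]$ be the algebra of initial forms for the $\n$-adic order. Each of its graded pieces commutes with general specialization. The restriction of a divisorial valuation is divisorial when nontrivial, so $\gr A_K$ has transcendence degree $d$.

Let $\mathcal G_N$ be the algebraic group of $A_K$-algebra automorphisms of $K[[y]]/\n^N$. The images of the $\mathcal G_N$ in $\GL(\n/\n^2)$ decrease, so they stabilize at a group $H$. This group fixes $\gr A_K$. As $H$ is determined at a single finite level, its general specialization $H_L$ contains $G_L$, viewed as acting on $\n/\n^2$.

Let $T$ be a maximal torus of $H$, and let $G$ be its normalizer in $H$. General $H$-orbits in $V=\Spec K[y]$ have dimension at most $n-d$, and $T$ acts generically freely. So $\dim T\leq n-d$. The presence of $G_L^0$ in $H_L$ gives equality. It follows that $G_L$ is conjugate in $H_L$ to a subgroup of the specialization of $G$.

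The group $G^0$ is the product of $T$ and a unipotent group. By dimension, a general $G^0$-orbit is a single $T$-orbit. A torus contains no positive-dimensional affine space, so the unipotent factor acts trivially. Thus $G^0=T$.

Take a $G$-invariant form of degree $j$. Its general specialization is invariant under an $H_L$-conjugate of $G_L$. Now $L[y]_j^{G_L}=\gr_jA_L$, and $H_L$ fixes this space in a general reduction. So the specialization lies in $\gr_jA_L$, and the form lies in $\gr_jA_K$. Hence $\gr A_K=K[y]^G$.

The images of the transition maps between the $\mathcal G_N$ stabilize, so $\varprojlim\mathcal G_N\to H$ is surjective. Its kernel is prounipotent. The reductive group $G$ therefore lifts, one level at a time, to an action on $K[[y]]$ fixing $A_K$. Choose coordinates in which it is linear. The inclusion $\widehat A_K\subseteq K[[y]]^G$ is then an equality, since both are closed subalgebras with the same initial forms.

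Thus $\widehat A_K$ is a completed local ring of the quotient of the normal toric variety $Z=V/\!\!/T$ by the finite group $G/T$. The differential of $\Spec B_L\to\Spec A_L$ has rank $d$ in codimension one, by Theorem~\ref{thm:local}(2). The same then holds over $K$, and by homogeneity it holds for $V\to V/\!\!/G$. Every prime divisor of $Z$ is dominated by one of $V$. So $Z\to V/\!\!/G$ is \'etale in codimension one.

Finally, transport this description along a field isomorphism $K\cong\CC$ that fixes a countable field of definition of $(A,\m)$.
\end{proof}

\section{Multiplier ideals}\label{sec:mult}

We return to the original inclusion $A\subseteq R$. We use the description of multiplier ideals on smooth varieties by the roots of $b_{I,g}$ \cite{BMS}. We also use Yamaguchi's theorem \cite{Yam} that multiplier ideals contract into multiplier ideals under pure extensions of $\QQ$-Gorenstein rings. In our situation it reads
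\begin{equation}\label{eq:yam}
\cJ_R((IR)^\lambda)\cap A\subseteq\cJ_A(I^\lambda),\qquad\text{so that}\qquad\lct_R(IR)\leq\lct_A(I).
\end{equation}
The largest root of $b^A_I=b^R_{IR}$ is $-\lct_R(IR)$. Thus condition (3) of Theorem~\ref{thm:A} is equivalent to the inequality in Setup~\ref{setup:zero}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The implication $(2)\Rightarrow(3)$ is immediate. The implications $(3)\Rightarrow(1)$ and $(3)\Rightarrow(4)$ follow from Theorem~\ref{thm:lift} and Proposition~\ref{prop:slice}.

$(4)\Rightarrow(3)$. Let $I$ be $\m$-primary, let $0<\lambda<\lct_A(I)$, and put $\p=\p(R)$. Consider a sufficiently general reduction among those that are pure at $\m$, now with no congruence condition on $p$. By \cite{HY}, there are $q$ and $a\in I^{\lceil\lambda q\rceil}$ such that $A\to A^{1/q}$, $1\mapsto a^{1/q}$, splits at $\m$. Then $a^{1/q}\otimes\eta\neq0$ in $R^{1/q}\otimes_AE$. The reduction of $\p$ still kills $1\otimes\eta$, so $a\notin\p^{[q]}$. Hence the test ideal of $(IR)^\lambda$ is not contained in $\p$. By \cite{HY} again, there is an element $h\in\cJ_R((IR)^\lambda)\smallsetminus\p$ in characteristic zero.

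Choose $\varphi\colon R\to\widehat A$ with $\varphi(h)=1$, and apply it to the functional equation for $b^R_{IR,h}$. Each operator $\delta$ there is replaced by $a\mapsto\varphi(\delta(ha))$, an element of $\widehat A\otimes_AD_A$. We obtain a functional equation for $I$, relative to $1$, whose polynomial has all roots less than $-\lambda$. By faithful flatness, such an equation holds over $A_\m$. Extending its operators shows that $\cJ_R((IR)^\lambda)$ is trivial along $V(\m R)=V(IR)$. So $\lct_R(IR)>\lambda$, as required.

$(1)\Rightarrow(2)$. By Artin approximation, there is an affine variety $X'$ that is \'etale over both $\Spec A$ and $Z/\Pi$, and whose image contains $\m$. Let $Y_0\to Z$ be the Cox presentation of $Z$ as a quotient of a smooth affine toric variety by a diagonalizable group. Let $Y\to Z'\to X'$ be the base change of $Y_0\to Z\to Z/\Pi$. Then $Y$ is smooth, and $\cO(X')$ is a direct summand of $\cO(Y)$.

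We compare log discrepancies. Let $w$ be a divisorial valuation over $Y$ with nontrivial restriction $v$ to $Z'$. The invariant logarithmic volume form on $Y_0$ is the pullback of the one on $Z$, wedged with forms $d\log t_i$. Such forms are logarithmic along every divisor. So the log discrepancy of $w$ with respect to the toric boundary is at least that of $v$. The boundary on $Z'$ is $\QQ$-Cartier and pulls back to the boundary on $Y$. Hence the same inequality holds without boundaries. Since $Z'\to X'$ is \'etale in codimension one, the valuative description of multiplier ideals gives
\[
\cJ_A(I^\lambda)\subseteq\cJ_Y((I\cO_Y)^\lambda).
\]

Let $g\in\cJ_A(I^\lambda)$. On $Y$ there is then a functional equation for $I$ relative to $g$, with all roots less than $-\lambda$. Composing with the splitting gives one on $X'$. Differential operators commute with \'etale base change, so faithful flatness gives one over $A_\m$. Extending its operators, we find that $g$ lies in the localization at $\m$ of $\cJ_R((IR)^\lambda)\cap A$. The reverse containment is \eqref{eq:yam}.
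\end{proof}

\begin{example}
Let $Y$ and $Z$ be generic matrices of sizes $3\times2$ and $2\times3$, and let $A=\CC[YZ]\subseteq R=\CC[Y,Z]$. Then $A$ is the coordinate ring of the hypersurface of singular $3\times3$ matrices, and the inclusion is a differentially extensible summand. In \cite[\S5]{AHJ} it is shown that the inclusion splits modulo no prime, while \eqref{eq:V} does equal $\cJ_A(I^\lambda)$ for the ideal $I$ of $2\times2$ minors. This example motivated the question posed there.

By Theorem~\ref{thm:A}, the equality fails, for suitable $\lambda$, for \emph{every} ideal primary to the homogeneous maximal ideal $\m$. For $\m$ itself this can be checked directly. Blowing up the vertex gives $\lct_A(\m)=9-3=6$. The locus where $Y$ has rank one and $YZ=0$ has codimension $2+3=5$, so $\lct_R(\m R)\leq5$.
\end{example}

\end{document}
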